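\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\E{{\mathbb{E}}}
\def\P{{\mathbb{P}}}
\def\B{{\mathcal{B}}}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Sharp annealed estimates on the Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be the Green function of a stationary field of conductances in $[\lambda,1]$ on $\Z^d$, $d\ge2$. Marahrens and Otto showed that, under a logarithmic Sobolev inequality, every moment of $\nabla G$ and $\nabla\nabla G$ decays as for the Laplacian. We determine how the constants in their theorem grow, and what remains of it without the logarithmic Sobolev inequality. First, the best constants for the $L^p$-norms are of order $M(p^{1/d})$ and $M(p^{1/d})^2$, where $M(R)$ is the worst deterministic constant in the interior gradient estimate on scale $R$. They are attained by independent two-valued conductances, and $M(R)=R^{1-\alpha_*+o(1)}$ with $\alpha_*$ the optimal De Giorgi exponent of the lattice. This identifies the tail exponent of $\nabla G$, of $\nabla\nabla G$ and of the gradient of the corrector for every uniformly elliptic i.i.d.\ law. Second, the estimates on $\nabla\nabla G$ in $L^p$ and on $\nabla G$ in $L^{2p}$ hold for all stationary ergodic ensembles if and only if $p<1/(1-\sqrt\lambda)$, in every dimension.
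\end{abstract}

\section*{Outline}

Section \ref{sec:not} fixes the notation. Section \ref{sec:main} states the two theorems and compares them with earlier work, and Section \ref{sec:tails} applies the first of them to tail estimates. Each theorem is governed by a deterministic exponent, that of De Giorgi for the first and that of Meyers for the second; these are the subject of Section \ref{sec:reg}. Section \ref{sec:LSI} isolates the one consequence of the logarithmic Sobolev inequality that we use. The intermediate results are collected in Section \ref{sec:ingr}, and Section \ref{sec:proofs} contains the proofs.

\section{Discrete elliptic equations}\label{sec:not}

Fix $d\ge2$ and $\lambda\in(0,1)$. Let $\E^d$ be the set of edges $b=[x,x+e_i]$ of $\Z^d$, let $\nabla u(b)=u(x+e_i)-u(x)$, and let $\nabla^*$ be the adjoint of $\nabla$. Coefficient fields are elements of $\Omega=[\lambda,1]^{\E^d}$, which carries the product topology. The symbol $\lesssim$ hides a constant $C(d,\lambda)$, and \emph{dyadic} means a power of two.

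Edges are located at their midpoints. We put $Q_R(x)=x+[-R,R]^d$, and $Q_R(b)=Q_R(x)$ for $b=[x,x+e_i]$; a center at the origin is omitted. We write $\|\xi\|_V$ for the $\ell^2$-norm of $\xi$ over the edges in $V$, $\|\xi\|$ for the norm over all edges, and
\[
E_R(u;x)=R^{-d/2}\|\nabla u\|_{Q_R(x)}.
\]
For integer $R$ and $x\in\Z^d$, a function $u$ is \emph{$a$-harmonic in $Q_R(x)$} if $\nabla^*a\nabla u=0$ at the interior vertices of this cube. The best constant in the interior gradient estimate and its worst value are
\begin{equation}\label{defM}
\begin{aligned}
\ell_R(a;b)&=\sup\{|\nabla u(b)|:\ u\text{ is $a$-harmonic in }Q_R(b),\ E_R(u;b)\le1\},\\
M(R)&=\sup_{a\in\Omega}\ell_R(a;b).
\end{aligned}
\end{equation}
By symmetry $M(R)$ does not depend on $b$. For real $R\ge1$ we set $M(R)=M(\lfloor R\rfloor)$.

Only gradients of the Green function will occur, so that $d=2$ is no exception. For every $a\in\Omega$ and $x\in\Z^d$ there is a gradient field $\nabla G(\cdot,x)$ with $\nabla^*a\nabla G(\cdot,x)=\delta_x$ and
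\begin{equation}\label{annulus}
\|\nabla G(\cdot,x)\|_{Q_{2R}(x)\setminus Q_R(x)}\lesssim R^{1-d/2}\qquad\text{for all }R>0,
\end{equation}
see \cite[Lemma 2.9]{GO1}. It is unique, because by \eqref{hole} below the energy of a non-constant entire $a$-harmonic function grows at least like a power of the radius. The \emph{dipole potential} $w_b(x)=w_b(a;x)=\nabla G(b,x)$ solves
\[
\nabla^*a\nabla w_b=\nabla^*1_b,\qquad\|\nabla w_b\|\le\lambda^{-1},
\]
and $\nabla\nabla G(b,b')=\nabla w_b(b')=\nabla w_{b'}(b)$. In a statement on $\nabla\nabla G(b,b')$ we write $r=|b-b'|+1$, and in a statement on $\nabla G(b,x)$ we write $r=|b-x|+1$.

\section{Assumptions on the ensemble and main results}\label{sec:main}

An \emph{ensemble} is a probability measure $\P$ on $\Omega$, with expectation $\langle\cdot\rangle$. It is \emph{stationary} if it is invariant under the shifts of $\Z^d$.

\begin{definition}{\rm [Logarithmic Sobolev inequality, as in \cite{MO}].}
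The ensemble satisfies LSI with constant $\rho>0$ if every random variable $\zeta$ obeys
\begin{equation}\label{LSI}
\Big\langle\zeta^2\log\frac{\zeta^2}{\langle\zeta^2\rangle}\Big\rangle\le\frac1{2\rho}\Big\langle\sum_{e}\Big(\osc_{a(e)\in[\lambda,1]}\zeta\Big)^2\Big\rangle .
\end{equation}
\end{definition}

All i.i.d.\ ensembles satisfy LSI \cite[Lemma 1]{MO}. The main theorem of Marahrens and Otto \cite{MO} asserts that, under stationarity and LSI, the $L^p$-norms of $\nabla\nabla G$ and $\nabla G$ are at most $Cr^{-d}$ and $Cr^{1-d}$, with an unspecified $C=C(d,\lambda,\rho,p)$. Our first result gives the exact order of these norms, jointly in $p$ and $r$.

\begin{theorem}\label{T1}
{\rm(i)} Let $\langle\cdot\rangle$ be stationary and satisfy LSI with constant $\rho$. For all $1\le p<\infty$, $b,b'\in\E^d$ and $x\in\Z^d$,
\begin{align}
\langle|\nabla\nabla G(b,b')|^p\rangle^{\frac1p}&\le C(d,\lambda,\rho)\,M\big(\min\{p^{1/d},r\}\big)^2\,r^{-d},\label{T1a}\\
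\langle|\nabla G(b,x)|^p\rangle^{\frac1p}&\le C(d,\lambda,\rho)\,M\big(\min\{p^{1/d},r\}\big)\,r^{1-d}.\label{T1b}
\end{align}
{\rm(ii)} Let the coefficients be i.i.d.\ and take each of the values $\lambda$ and $1$ with positive probability. There is $c>0$, depending only on $d$ and the law, such that the reverse inequalities hold with constant $c$ for all $1\le p<\infty$, whenever $r\ge1/c$.
\end{theorem}

We show in Proposition \ref{P1} that $M(R)=R^{\gamma+o(1)}$, where $\gamma=1-\alpha_*\in(0,1)$ and $\alpha_*$ is the optimal H\"older exponent of $a$-harmonic functions. The best constants in the theorem of \cite{MO} are therefore $p^{2\gamma/d+o(1)}$ and $p^{\gamma/d+o(1)}$.

Our second result removes LSI and gives the whole range of exponents for which the estimates survive.

\begin{theorem}\label{T2}
Let $p_*=1/(1-\sqrt\lambda)$.

{\rm(i)} If $\langle\cdot\rangle$ is stationary and $1\le p<p_*$, then for all $b,b'$ and $x$,
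\begin{align}
\langle|\nabla\nabla G(b,b')|^{p}\rangle^{\frac1p}&\le C(d,\lambda,p)\,r^{-d},\label{T2a}\\
\langle|\nabla G(b,x)|^{2p}\rangle^{\frac1{2p}}&\le C(d,\lambda,p)\,r^{1-d}.\label{T2b}
\end{align}

{\rm(ii)} There is a stationary ergodic ensemble for which, for every $p\ge p_*$, neither \eqref{T2a} nor \eqref{T2b} holds with any finite constant.
\end{theorem}

The proofs are in Subsections \ref{ss:T1} and \ref{ss:T2}. Let us compare with what was known. The theorem of \cite{MO} was carried over to the continuum in \cite{GM}. Later improvements rest on large-scale regularity \cite{AS,AM,GNO,AKM,AK}, which provides a Lipschitz estimate above a random radius $r_*$. Under LSI one has $\langle\exp(r_*^d/C)\rangle\le2$ \cite{GNO}. Bella and Giunti \cite{BG} bound the derivatives of $G$ at the cost of a factor $r_*^{d/2}$ for each of the two points. A deterministic estimate below the scale $r_*$ reduces this factor, so the continuum analogue of Theorem \ref{T1}\,(i) can be assembled from these works. We give a short direct proof on the lattice, which does not use homogenization. The main point of Theorem \ref{T1} is part (ii): a large $r_*$ need not produce a large gradient, and we know of no earlier matching lower bound.

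For $p=1$, Theorem \ref{T2}\,(i) is due to Delmotte and Deuschel \cite{DD}; see \cite{CGO} for systems. Gloria and Otto \cite[Lemma 2.11]{GO2} used Meyers' estimate to reach some non-explicit $p>1$ in the continuum. The value of the threshold and the failure at the threshold appear to be new. In particular, LSI cannot be weakened to ergodicity in \cite{MO}, however close $\lambda$ is to $1$.

\section{Tails of the Green function and of the corrector}\label{sec:tails}

In this section the coefficients are i.i.d., and $\lambda$ and $1$ belong to the support of their law. Every non-constant, uniformly elliptic law has this form after multiplication by a constant.

\begin{corollary}\label{C1}
As $t\to\infty$,
\begin{align*}
\sup_{b,b'}\P\big(r^{d}|\nabla\nabla G(b,b')|>t\big)&=\exp\big(-t^{\frac d{2\gamma}+o(1)}\big),\\
\sup_{b,x}\P\big(r^{d-1}|\nabla G(b,x)|>t\big)&=\exp\big(-t^{\frac d\gamma+o(1)}\big).
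\end{align*}
\end{corollary}

Let $\psi_i=x_i+\phi_i$ be the harmonic coordinates. Thus $\psi_i$ is $a$-harmonic on $\Z^d$, and the corrector $\phi_i$ has a stationary, centered, square integrable gradient \cite{Ku}.

\begin{corollary}\label{C2}
We have $\P(|\nabla\psi_i(b)|>t)=\exp(-t^{d/\gamma+o(1)})$. If the law has atoms at $\lambda$ and $1$, then $\langle|\nabla\psi_i(b)|^p\rangle^{1/p}$ is comparable to $M(p^{1/d})$, uniformly in $p\ge1$.
\end{corollary}

So the tail exponent depends on the law only through the ellipticity ratio. Both corollaries are proved in Subsection \ref{ss:C}.

\section{Relation to the theorems of De Giorgi and Meyers}\label{sec:reg}

Let $\alpha_*=\alpha_*(d,\lambda)$ be the supremum of the $\alpha\le1$ for which there is a constant $C$ such that
\begin{equation}\label{DG}
\osc_{Q_s}u\le C(s/R)^\alpha\osc_{Q_R}u
\end{equation}
for all $a\in\Omega$, all integers $1\le s\le R$, and all $u$ that are $a$-harmonic in $Q_R$. The lattice version of De Giorgi's theorem \cite{De} says that $\alpha_*>0$. Put $\gamma=1-\alpha_*$.

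Let $I_0$ be the closed middle third of $[\lambda,1]$. Throughout, $I$ is a closed interval with $I_0\subset I\subset[\lambda,1]$, and $M_I$ is defined as in \eqref{defM} with $I$-valued fields only.

\begin{proposition}\label{P1}
We have $M(R)=R^{\gamma+o(1)}$ as $R\to\infty$. For each $\beta<\gamma$ there are even $I\subset(\lambda,1)$ and $c>0$ with $M_I(R)\ge cR^\beta$ for all $R$. Moreover,
\begin{equation}\label{gammabounds}
1-\tfrac4\pi\arctan\sqrt\lambda\le\gamma\le\tfrac d2(1-\sqrt\lambda).
\end{equation}
\end{proposition}

\begin{remark}
We have no closed formula for $\gamma$, and we do not know whether $M(R)$ is comparable to $R^\gamma$. Both questions are deterministic. Theorem \ref{T1} itself is sharp up to constants.
\end{remark}

We say that \emph{Meyers' estimate holds with exponent $q\ge2$} if there is a constant $C$ such that
\begin{equation}\label{Meyers}
\Big(R^{-d}\sum_{e\in Q_R}|\nabla u(e)|^q\Big)^{\frac1q}\le CE_{2R}(u)
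\end{equation}
for all $a\in\Omega$, all integers $R\ge1$, and all $u$ that are $a$-harmonic in $Q_{2R}$.

\begin{proposition}\label{P2}
Meyers' estimate holds on $\Z^d$ with exponent $q\ge2$ if and only if $q<q_*:=2/(1-\sqrt\lambda)$.
\end{proposition}

On $\R^2$ this threshold is classical \cite{AIS,AFS}. We deduce Proposition \ref{P2} from the following continuum inequality. The difficulty is to pass to the lattice without losing a power of $R$.

\begin{proposition}\label{P3}
The operator $\B=\mathrm{Id}-2\nabla\Delta^{-1}\nabla\cdot$ has norm at most $q-1$ on $L^q(\R^d;\R^d)$ for $2\le q<\infty$.
\end{proposition}

For $d=2$ this is Iwaniec's conjecture, recently proved by Agazzi et al.\ \cite{Aetal}, who also announce the extension to higher dimensions. We claim no novelty for Proposition \ref{P3}, and include a proof only because we need all $d\ge2$. That proof combines Burkholder's functions \cite{Bu,BM} with a decomposition through an obstacle problem, an idea used for the Riesz transforms in \cite{OSS}.

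\section{Logarithmic Sobolev inequality}\label{sec:LSI}

LSI is used only to show that, with overwhelming probability, a coefficient field differs from a typical one on few edges. This is a form of Herbst's argument \cite[Chapter 5]{Le}.

\begin{lemma}\label{Lconc}
Assume LSI. Let $V\subset\E^d$ be finite, let $\omega:V\to[0,1]$, and let $\mathcal G\subset\Omega$ be a closed set that depends only on $a|_V$ and has $\P(\mathcal G)\ge\frac12$. Then
\[
F(a)=\min_{a'\in\mathcal G}\sum_{e\in V:\,a(e)\ne a'(e)}\omega(e)\qquad\text{satisfies}\qquad\langle\exp F\rangle\le2\exp(\|\omega\|_V^2/\rho).
\]
\end{lemma}

\section{Main ingredients of the proofs}\label{sec:ingr}

\paragraph{Standard estimates.} If $u$ is $a$-harmonic in $Q_{2R}$, then Caccioppoli's inequality, and local boundedness \cite{De} combined with Poincar\'e's inequality, give
\begin{equation}\label{Cacc}
RE_R(u)\lesssim\inf_{c\in\R}\Big(R^{-d}\sum_{x\in Q_{2R}}|u(x)-c|^2\Big)^{\frac12},\qquad\osc_{Q_R}u\lesssim RE_{2R}(u).
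\end{equation}
For $R\ge4$ and $b\in Q_R$, Caccioppoli's inequality and Poincar\'e's inequality on the annulus give the hole-filling estimates
\begin{equation}\label{hole}
\|\nabla u\|_{Q_R}\lesssim\|\nabla u\|_{Q_{2R}\setminus Q_R},\qquad\|\nabla w_b\|_{Q_R^c}\lesssim\|\nabla w_b\|_{Q_{2R}\setminus Q_R}.
\end{equation}
Iterating the second one as in \cite[Section 7.2]{MO} yields $\alpha_0(d,\lambda)>0$ with
\begin{equation}\label{decay}
\|\nabla w_b\|_{Q_{KR}^c}\lesssim K^{-\alpha_0}\|\nabla w_b\|_{Q_R^c}\qquad\text{for }K\ge1.
\end{equation}

We shall often change the coefficients and keep the right-hand side. If $a,\tilde a\in\Omega$ and $(a-\tilde a)\nabla u\in\ell^2$, the \emph{transplant} of $u$ to $\tilde a$ is the function $\tilde u$, unique up to a constant, with $\nabla^*\tilde a\nabla\tilde u=\nabla^*a\nabla u$ and $\nabla(\tilde u-u)\in\ell^2$. Transplanting is transitive, and it maps $G(\cdot,x)$ and $w_b$ to the same objects for $\tilde a$. Testing with $\tilde u-u$ and with $w_b=w_b(a;\cdot)$ gives
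\begin{equation}\label{tr1}
\|\nabla(\tilde u-u)\|\le\lambda^{-1}\|(a-\tilde a)\nabla u\|,\qquad\nabla(\tilde u-u)(b)=\sum_e(a-\tilde a)\nabla\tilde u\,\nabla w_b .
\end{equation}
Since $|a-\tilde a|\le1-\lambda$, it follows that
\begin{equation}\label{tr2}
\lambda\|\nabla u\|_V\le\|\nabla\tilde u\|_V\le\lambda^{-1}\|\nabla u\|_V\qquad\text{if $a=\tilde a$ outside $V$.}
\end{equation}

\paragraph{Upper bounds.} These reduce to moments of $\ell_R$, by a duality argument of the kind used in \cite{BG}. Put $D_R(a;b)=R^{d/2}\|\nabla w_b\|_{Q_R(b)^c}$.

\begin{lemma}\label{Lgreen}
For integers $R\ge4$ we have $\ell_{2R}(b)\lesssim D_R(b)\lesssim\ell_R(b)$. If $r\ge40d$ and $R=\lfloor r/(10d)\rfloor$, then
\[
|\nabla\nabla G(b,b')|\lesssim\ell_R(b)\ell_R(b')r^{-d},\qquad|\nabla G(b,x)|\lesssim\ell_R(b)r^{1-d}.
\]
If $r<40d$, both left-hand sides are $\lesssim1$.
\end{lemma}

For integers $s\le R$, let $L(a;s,R)$ be the supremum of $E_s(u)$ over the functions $u$ that are $a$-harmonic in $Q_R$ and have $E_R(u)\le1$. It is continuous in $a$ and at most $(R/s)^{d/2}$. Its suprema over all fields and over $I$-valued fields are denoted by $M(s,R)$ and $M_I(s,R)$.

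\begin{lemma}\label{Lstat}
If $\langle\cdot\rangle$ is stationary and $2\le q<q_*$, then $\langle\ell_R(b)^q\rangle\le C(d,\lambda,q)$ and $\langle L(s,R)^2\rangle\lesssim1$.
\end{lemma}

\begin{lemma}\label{Llip}
If $\langle\cdot\rangle$ is stationary and satisfies LSI, then with $C=C(d,\lambda,\rho)$,
\[
\P\big(L(s,R)>C\big)\le2\exp(-s^d),\qquad\langle\ell_R(b)^p\rangle^{\frac1p}\le CM\big(\min\{p^{1/d},R\}\big)\quad\text{for }p\ge1.
\]
\end{lemma}

\paragraph{Lower bounds.} Here we plant a bad coefficient field inside a given one. The obstruction is that the planted field may amplify only solutions of a particular shape, which the surrounding field need not supply. The next lemma removes this obstruction at bounded cost. It underlies part (ii) of both theorems.

\begin{lemma}\label{Lglue}{\rm[Gluing].}
There is a dyadic $T=T(d,\lambda)\ge4$, and for each $\Lambda\ge1$ a number $N=N(d,\lambda,\Lambda)$, with the following property. For each dyadic $s\ge N$ there is a list of at most $N$ fields on $Q_{Ts}\setminus Q_s$, with values in $I_0$, that serves for all of the following data. Let $a,a'\in\Omega$, $b\in Q_{s/4}$ and $w'=w_b(a';\cdot)$, and let $u$ be $a$-harmonic in $Q_{2Ts}$, with
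\begin{equation}\label{doubling}
\|\nabla u\|_{Q_{2Ts}}\le\Lambda\|\nabla u\|_{Q_{Ts}},\qquad\|\nabla w'\|_{Q_{s/2}^c}\le\Lambda\|\nabla w'\|_{Q_s^c}.
\end{equation}
Then there is a field $\tilde a$, equal to $a'$ on $Q_s$, to a member of the list on $Q_{Ts}\setminus Q_s$, and to $a$ elsewhere, such that the transplant of $u$ satisfies
\[
|\nabla\tilde u(b)|\ge N^{-1}\|\nabla w'\|_{Q_s^c}\|\nabla u\|_{Q_{Ts}}.
\]
\end{lemma}

\begin{lemma}\label{Lamp}{\rm[Amplification].}
The following hold with constants independent of $I$.
\begin{itemize}
\item[\rm(i)] $1\lesssim M_I(s)\lesssim M_I(R)\le(R/s)^{d/2}M_I(s)$ for integers $s\le R$.
\item[\rm(ii)] Let $R\ge C(d,\lambda,\Lambda)$ be dyadic, let $a\in\Omega$, and let $u$ be $a$-harmonic in $Q_{2R}(b)$ with $E_{2R}(u;b)\le\Lambda E_R(u;b)$. There is a field $\tilde a$, $I$-valued on $Q_R(b)$ and equal to $a$ elsewhere, with
$|\nabla\tilde u(b)|\ge c(d,\lambda,\Lambda)M_I(R)E_R(u;b)$.
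\item[\rm(iii)] $M_I(s)M_I(s,R)\lesssim M_I(R)$ for dyadic $R\ge s\ge C(d,\lambda)$.
\end{itemize}
\end{lemma}

Independent coefficients imitate a planted field at a cost exponential in its volume.

\begin{lemma}\label{Lres}
Let $\nu$ be a law that gives mass at least $\kappa$ to each of $[\lambda,\min I]$ and $[\max I,1]$. Fix $a$, $u$, $b$ and a finite $V\subset\E^d$. Suppose that $|\nabla\tilde u(b)|\ge t$ for some $\tilde a$ that is $I$-valued on $V$ and equal to $a$ elsewhere. If instead the values $\tilde a(e)$, $e\in V$, are drawn independently from $\nu$, then $|\nabla\tilde u(b)|\ge t$ with probability at least $\kappa^{|V|}$.
\end{lemma}

\paragraph{$H$-convergence.} Let $P\subset\R^d$ be an open cube and let $s\to\infty$ along a sequence. We write $u_s\rightharpoonup U$ if the multilinear interpolants of $s^{-1}u_s(s\,\cdot)$ converge to $U$ weakly in $H^1(P)$. Fields $a_s\in\Omega$ \emph{$H$-converge} on $P$ to a matrix field $A$ if, for every right-hand side, the rescaled solutions of the Dirichlet problem in $sP$ and their fluxes converge weakly to those for $-\nabla\cdot A\nabla$. We use the lattice versions of the basic theorems on this notion \cite{Ko,PR,Ku}.
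\begin{itemize}
\item[(H1)] Every sequence has an $H$-convergent subsequence. The limit is symmetric, with $\lambda\le A\le1$.
\item[(H2)] If $a_s$ $H$-converges to $A$, $u_s$ is $a_s$-harmonic in $sP$, and $u_s\rightharpoonup U$, then the rescaled fluxes converge weakly to $A\nabla U$, and the rescaled energy densities converge vaguely in $P$ to $\nabla U\cdot A\nabla U$. Every $A$-harmonic $U\in H^1(P)$ is such a limit.
\item[(H3)] $H$-convergence passes to subcubes, and from the cubes of a finite partition to $P$.
\item[(H4)] As $s\to\infty$, a periodic field $H$-converges to its homogenized matrix. An i.i.d.\ field almost surely $H$-converges on every cube to $\bar a\,\mathrm{Id}$, with $\bar a\in[\lambda,1]$ deterministic, and $\psi_i\rightharpoonup y_i$.
\end{itemize}
Countably many right-hand sides and test functions suffice in the definition, so diagonal arguments are available. Also, solutions and fluxes for $A$ depend continuously on $A\in L^1(P)$.

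The first of the last two lemmas adapts the density of periodic composites \cite{Ra}.

\begin{lemma}\label{LH}
Let $P$ have integer vertices. Let $A$ be an $H$-limit on $P$ along some dyadic sequence, or a measurable scalar field with values in $[\lambda,1]$. Then $A$ is an $H$-limit along the sequence of all dyadic $s$.
\end{lemma}

The second shows that there is a gradient to be amplified. Let $\partial_i^Ru(b)$ be the mean of $\nabla u$ over the edges of $Q_R(b)$ parallel to $e_i$, and likewise with a vertex in place of $b$. Let $w^R_{b',j}$ be the mean of $w_e$ over the edges $e\in Q_R(b')$ parallel to $e_j$. Let $\Phi$ be the fundamental solution of $-\bar a\Delta$ on $\R^d$.

\begin{lemma}\label{Lnd}
For i.i.d.\ coefficients, as $R\to\infty$ and $r/R\to\infty$, we have in probability
\[
r^{d-1}\partial_i^R[G(\cdot,x)](b)-\partial_i\Phi\big(\tfrac{b-x}r\big)\to0,\qquad r^d\,\partial_i^Rw^R_{b',j}(b)+\partial_i\partial_j\Phi\big(\tfrac{b-b'}r\big)\to0.
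\]
\end{lemma}

\section{Proofs}\label{sec:proofs}

We begin with Lemma \ref{LH} and Propositions \ref{P3} and \ref{P2}, on which the rest depends. The mean of $u$ over the two endpoints of an edge is denoted by $[u]$, so that $\nabla(uv)=[u]\nabla v+[v]\nabla u$.

\subsection{Proof of Lemma \ref{LH}}

Let $\mathcal K$ be the closure of the set of homogenized matrices of periodic fields in $\Omega$. It contains the scalars in $[\lambda,1]$. By (H3), (H4), approximation by fields constant on dyadic cubes, and a diagonal argument, every measurable $A:P\to\mathcal K$ is an $H$-limit along all dyadic $s$. It remains to show that an $H$-limit $A$ takes a value in $\mathcal K$ at each of its Lebesgue points $y$.

Restrict $A$ to dyadic cubes shrinking to $y$ and rescale them to $(0,1)^d$. The resulting fields converge in $L^1$ to the constant $A(y)$. By (H3) and a diagonal argument, some fields $a_n$ $H$-converge to $A(y)$ on $(0,1)^d$ along dyadic scales $t_n\to\infty$. Extend $a_n$ periodically from $[0,t_n)^d$. For $\xi\in\R^d$, let $u_n$ be the $a_n$-harmonic function that differs from $\xi\cdot x$ by a periodic function of mean zero. Along a subsequence $u_n\rightharpoonup U$, where $U-\xi\cdot x$ is periodic. By (H2) the fluxes converge weakly to $A(y)\nabla U$, which is therefore divergence free on the torus. Hence $\nabla U=\xi$, and the mean fluxes converge to $A(y)\xi$. This says that the homogenized matrices of $a_n$ converge to $A(y)$.\qed

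\subsection{Proof of Proposition \ref{P3}}

On $L^2$, the operator $\B$ is the self-adjoint isometry that fixes divergence-free fields and reverses gradients. For $x,y\ge0$ let
\[
\Psi(x,y)=y^2-x^2\quad\text{if }x+y\le1,\qquad\Psi(x,y)=1-2x\quad\text{otherwise}.
\]
Then $\Psi\le1-2x$ everywhere, and $\Psi\le y^2-x^2$ when $x\le1$. Fix $h\in C_c^\infty(\R^d;\R^d)$.

\medskip
{\bf Step 1}. For $\epsilon>0$ we find $v\in H^2(\R^d;\R^d)$ and $\mu\in L^2$ such that, with $O=\{v\ne0\}$,
\begin{equation}\label{obst}
\epsilon v-\Delta v+\mu=h,\quad|\mu|\le1,\quad\mu=\frac v{|v|}\text{ on }O,\quad\int_O(1+\epsilon|v|)\le\int_O|h|.
\end{equation}
The map $m_\delta(z)=z/\sqrt{\delta^2+|z|^2}$ is Lipschitz and is the gradient of a convex function. Convex minimization gives $v_\delta\in H^1$ with $\epsilon v_\delta-\Delta v_\delta+m_\delta(v_\delta)=h$. Testing with $m_\delta(v_\delta)$ gives $\|m_\delta(v_\delta)\|_{L^2}\le\|h\|_{L^2}$, so $v_\delta$ is bounded in $H^2$. Along a subsequence, $v_\delta\to v$ weakly and almost everywhere, and $m_\delta(v_\delta)\to\mu$ weakly. This yields the first three properties, and $|O|<\infty$. For the last one, test the limit equation with $m_\delta(v)$, drop the non-negative gradient term, and let $\delta\to0$.

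\medskip
{\bf Step 2}. We show that $\int\Psi(|h|,|\B h|)\le0$. Let $g=\mu+\epsilon v=h+\Delta v$. Then $\B g=\B h+\Delta v-2\nabla\nabla\cdot v$. The second derivatives of $v$ vanish almost everywhere outside $O$, so there $g=h$, $\B g=\B h$ and $|h|\le1$. On $O$ we have $|g|=1+\epsilon|v|$. Since $\B$ is an isometry, \eqref{obst} gives
\begin{align*}
\int\Psi(|h|,|\B h|)&\le\int_O(1-2|h|)+\int_{O^c}(|\B g|^2-|g|^2)\\
&\le\int_O(1-2|h|+|g|^2)\le\epsilon^2\int|v|^2.
\end{align*}
Testing \eqref{obst} with $v$ gives $\int(\epsilon|v|^2+|\nabla v|^2)\le\int h\cdot v$, and hence $\epsilon^2\int|v|^2\le\int h\cdot\epsilon(\epsilon-\Delta)^{-1}h$. By Plancherel's theorem this tends to zero with $\epsilon$.

\medskip
{\bf Step 3}. Conclusion. Let $q>2$, and let $p\in(1,2)$ be the dual exponent. A direct computation gives
\[
\int_0^\infty t^{p-1}\Psi\big(\tfrac xt,\tfrac yt\big)\,dt=\frac2{p(2-p)}\big(y-(q-1)x\big)(x+y)^{p-1}.
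\]
The integral of the absolute value is at most $C(p)(x+y)^p$, and $\B h\in L^p$ by the Calder\'on--Zygmund theorem. Apply Step 2 to $h/t$, integrate in $t$, and use Burkholder's elementary inequality \cite{Bu}
\[
y^p-(q-1)^px^p\le p^{2-p}\big(y-(q-1)x\big)(x+y)^{p-1}.
\]
We obtain $\|\B h\|_{L^p}\le(q-1)\|h\|_{L^p}$. Duality gives the claim.\qed

\subsection{Proof of Proposition \ref{P2}}

In Steps 1--5 we fix $2<q<q_*$, and constants may also depend on $q$.

\medskip
{\bf Step 1}. It suffices to prove, for all such $q$, the global estimate
\begin{equation}\label{CZ}
\|\nabla u\|_{\ell^q}\lesssim\|g\|_{\ell^q}\qquad\text{if }\nabla u,g\in\ell^2\text{ and }\nabla^*(a\nabla u+g)=0.
\end{equation}
Indeed, let $u$ be $a$-harmonic in $Q_{4R}$ with $u(0)=0$, and let $\eta$ be a cut-off function for $Q_R$ in $Q_{2R}$. Then $\nabla^*a\nabla(\eta u)=\nabla^*(a[u]\nabla\eta)+f$. Here $f=\nabla^*([\eta]a\nabla u)$ has mean zero, and $|f(x)|\lesssim R^{-1}\sum_{e\ni x}|\nabla u(e)|$. Convolving with the gradient of the Green function of $\nabla^*\nabla$, we write $f=\nabla^*g$ with $g\in\ell^2$. The Hardy--Littlewood--Sobolev inequality gives $\|g\|_{\ell^q}\lesssim\|f\|_{\ell^{q'}}$, where $\frac1{q'}=\frac1q+\frac1d$. By \eqref{CZ} and \eqref{Cacc},
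\[
\Big(R^{-d}\sum_{Q_R}|\nabla u|^q\Big)^{\frac1q}\lesssim E_{4R}(u)+\Big(R^{-d}\sum_{Q_{4R}}|\nabla u|^{q'}\Big)^{\frac1{q'}}.
\]
We iterate until the exponent is at most $2$ and obtain \eqref{Meyers} by covering. The same argument applies on $\R^d$.

\medskip
{\bf Step 2}. Continuum estimates. Let $k=(1-\sqrt\lambda)/(1+\sqrt\lambda)$, so that $q<q_*$ means $k(q-1)<1$. Let $\nabla U,\Sigma\in L^2(\R^d)$ with $\nabla\cdot\Sigma=0$. The fields $X=\Sigma+\sqrt\lambda\nabla U$ and $Y=\Sigma-\sqrt\lambda\nabla U$ satisfy
\[
X=\B Y,\qquad|Y|^2-k^2|X|^2=(1-k^2)(\Sigma-\nabla U)\cdot(\Sigma-\lambda\nabla U).
\]
If they lie in $L^q$, Proposition \ref{P3} therefore gives
\begin{equation}\label{cont}
(\Sigma-\nabla U)\cdot(\Sigma-\lambda\nabla U)\le h^2\quad\Longrightarrow\quad\|\nabla U\|_{L^q}+\|\Sigma\|_{L^q}\lesssim\|h\|_{L^q}.
\end{equation}
If $\Sigma=A\nabla U+F$ with $A$ symmetric and $\lambda\le A\le1$, then $Y=\mu\B Y+(1-\mu)F$, where $\mu=(A-\sqrt\lambda)(A+\sqrt\lambda)^{-1}$ has norm at most $k$. The Neumann series converges in $L^2$ and in $L^q$. So the continuum analogue of \eqref{CZ} holds, and by Step 1 so does that of \eqref{Meyers}.

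\medskip
Now let $u,g$ be as in \eqref{CZ}. For dyadic $t$ put $J_t=\|E_t(u;\cdot)\|_{L^q(\R^d)}<\infty$. By Jensen's inequality, $J_{t'}\lesssim J_t$ for $t'\ge t$.

\medskip
{\bf Step 3}. We claim that for every dyadic $S$ and all dyadic $s\ge s_0(d,\lambda,q,S)$,
\begin{equation}\label{stepA}
J_s\le C_0J_{Ss}+C(S,s)\|g\|_{\ell^q},\qquad\text{with $C_0$ independent of $S$.}
\end{equation}
Consider any sequence $s\to\infty$, any $a_s\in\Omega$, and any $a_s$-harmonic $v_s$ in $Q_{8Ss}$ with $E_{8Ss}(v_s)=1$ and mean zero. By (H1), along a subsequence $a_s$ $H$-converges and $v_s\rightharpoonup U$. By (H2), $\limsup E_s(v_s;sy)^2\lesssim\int_{Q_2(y)}|\nabla U|^2$ for $y\in Q_S$, and $E_s(v_s;sy)^2\le(8S)^d$. Fatou's lemma and the continuum Meyers estimate give
\[
\limsup\,(Ss)^{-d}\int_{Q_{Ss}}E_s(v_s;x)^q\,dx\lesssim S^{-d}\int_{Q_{3S}}|\nabla U|^q\lesssim1 .
\]
Hence $\int_{Q_{Ss}}E_s(v;x)^qdx\lesssim(Ss)^dE_{8Ss}(v)^q$ for all large $s$, all $a$, and all $a$-harmonic $v$ in $Q_{8Ss}$. Apply this in each cube $Q=Q_{8Ss}(z)$, $z\in Ss\Z^d$, to the $a$-harmonic function $v$ with the boundary values of $u$. Since $\|\nabla(u-v)\|_Q\le\lambda^{-1}\|g\|_Q$, summation over $z$ gives \eqref{stepA}.

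\medskip
{\bf Step 4}. Let $\hat u$ be the multilinear interpolant of $u$, and let
\[
\beta_t(x)=\beta_t(\hat u;x)=\min_{l\text{ affine}}t^{-1-d/2}\|\hat u-l\|_{L^2(Q_{4t}(x))}.
\]
We claim that
\begin{equation}\label{stepB}
J_t\lesssim\|\beta_t\|_{L^q}+\|g\|_{\ell^q}\qquad\text{for }t\ge C(d,\lambda,q).
\end{equation}
Put $\xi=\nabla u$ and $\sigma=a\xi+g$. Extend $\sigma$ to $\R^d$ by $\hat\sigma_i=\sum_{e\parallel e_i}\sigma(e)\chi_i(\cdot-e)$, where $\chi_i(y)=(1-|y_i|)_+\prod_{j\ne i}1_{|y_j|<1/2}$. Then $\nabla\cdot\hat\sigma=0$. Let $\varphi$ be a smooth probability density, supported in $Q_2$ and positive on $Q_1$. Put $\varphi_t=t^{-d}\varphi(\cdot/t)$, $U=\varphi_t*\hat u$ and $\Sigma=\varphi_t*\hat\sigma$.

Fix $x\in\R^d$, and write
\[
\{f\}_i=\sum_{e\parallel e_i}\varphi_t(x-e)f(e),\qquad\Gamma=t^{-d/2}\|g\|_{Q_{4t}(x)},\qquad H=E_{4t}(u;x)+\Gamma .
\]
Both $\partial_i\hat u$ and $\hat\sigma_i$ spread the value on an edge by a probability density of bounded support. Hence, at the point $x$,
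\[
\{1\}_i=1+O(1/t),\qquad\partial_iU=\{\xi\}_i+O(H/t),\qquad\Sigma_i=\{\sigma\}_i+O(H/t).
\]
Let $l$ attain the minimum in $\beta_t(x)$. Then $\nabla U=\nabla l+O(\beta_t)$, and $\beta_t+|\nabla l|\lesssim H$. Testing $\nabla^*\sigma=0$ with $\varphi_t(x-\cdot)(u-l)$ gives $\sum_i\{\sigma(\xi-\partial_il)\}_i=O((\beta_t+H/t)H)$. Therefore
\[
\sum_i\{\sigma\xi\}_i=\Sigma\cdot\nabla U+O\big((\beta_t+H/t)H\big).
\]
By the Cauchy--Schwarz inequality, $|\Sigma|^2+\lambda|\nabla U|^2\le\sum_i\{\sigma^2+\lambda\xi^2\}_i+O(H^2/t)$. On each edge, $\lambda\le a\le1$ implies
\[
\sigma^2+\lambda\xi^2-(1+\lambda)\sigma\xi\lesssim|g|(|\xi|+|g|),\qquad\lambda\xi^2\le\sigma\xi+|g\xi|.
\]
With $h^2=C(\beta_t+H/t+\Gamma)H$ we conclude that
\[
(\Sigma-\nabla U)\cdot(\Sigma-\lambda\nabla U)\le h^2,\qquad E_t(u;x)^2\lesssim|\Sigma||\nabla U|+h^2 .
\]
Now \eqref{cont} gives $J_t\lesssim\|h\|_{L^q}$. Since $\|\Gamma\|_{L^q}\lesssim\|g\|_{\ell^q}$ and $\|H\|_{L^q}\lesssim J_t+\|g\|_{\ell^q}$, Young's inequality yields \eqref{stepB} for large $t$.

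\medskip
{\bf Step 5}. Proof of \eqref{CZ}. For $q\ge2$ one has
\[
\sum_{t\text{ dyadic}}\|\beta_t(f;\cdot)\|_{L^q}^q\lesssim\|\nabla f\|_{L^q}^q .
\]
This is the embedding $\dot W^{1,q}\subset\dot B^1_{q,q}$; see also \cite{Do}. We apply it to $f=\varphi_s*\hat u$, for which $\|\nabla f\|_{L^q}\lesssim J_s$. By Poincar\'e's inequality, $\|\beta_t(\hat u-f;\cdot)\|_{L^q}\lesssim(s/t)J_s$ for $t\ge s$. Thus $\sum_{t\ge s}\|\beta_t\|^q_{L^q}\lesssim J_s^q$.

Let $S=2^n$ and let $s$ be large. Some dyadic $t\in[s,Ss]$ has $\|\beta_t\|_{L^q}\lesssim n^{-1/q}J_s$, so \eqref{stepB} gives
\[
J_{Ss}\lesssim J_t\lesssim n^{-1/q}J_s+\|g\|_{\ell^q}.
\]
Insert this into \eqref{stepA}. Choosing first $n$ and then $s$, both depending only on $d,\lambda,q$, we get $J_s\lesssim\|g\|_{\ell^q}$. As $\|\nabla u\|_{\ell^q}\le C(s)J_s$, this proves \eqref{CZ}.

\medskip
{\bf Step 6}. Failure for $q\ge q_*$. Astala, Faraco and Sz\'ekelyhidi \cite{AFS} construct, on any bounded planar domain and for any $K>1$, a scalar coefficient with values in $\{1/K,K\}$ and an $H^1$ solution whose gradient is not in $L^{2K/(K-1)}$ on any disk. Take $K=\lambda^{-1/2}$, so that $2K/(K-1)=q_*$. Divide the coefficient by $K$ and extend constantly in the other $d-2$ variables. By Lemma \ref{LH} and (H2), the resulting solution $U$ on $(-2,2)^d$ is a weak limit of lattice solutions of bounded rescaled energy. If \eqref{Meyers} held with exponent $q_*$, then $\nabla U$ would belong to $L^{q_*}(Q_1)$, which is false.\qed

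\subsection{Proof of Lemmas \ref{Lgreen} and \ref{Lstat}}

{\sc Proof of Lemma \ref{Lgreen}}. All cubes are centered at $b$ unless indicated otherwise. Let $g\in\ell^2$ vanish on $Q_R$, and solve $\nabla^*a\nabla v=\nabla^*g$ with $\|\nabla v\|\le\lambda^{-1}\|g\|$. Then $v$ is $a$-harmonic in $Q_R$, so $|\sum g\nabla w_b|=|\nabla v(b)|\le\lambda^{-1}R^{-d/2}\ell_R(b)\|g\|$. Hence $D_R(b)\le\lambda^{-1}\ell_R(b)$.

Conversely, let $u$ be $a$-harmonic in $Q_{2R}$, and let $\eta$ be a cut-off function for $Q_{R+1}$ in $Q_{2R-1}$. Subtract constants from $u$ and from $w=w_b$ so that both have mean zero on $Q_{2R}\setminus Q_R$. The two equations give
\[
\nabla u(b)=\sum a\nabla(\eta u)\nabla w-\sum a\nabla u\nabla(\eta w)=\sum a\nabla\eta\,\big([u]\nabla w-[w]\nabla u\big).
\]
By Poincar\'e's inequality on the annulus, this is $\lesssim\|\nabla u\|_{Q_{2R}}\|\nabla w\|_{Q_R^c}$ in absolute value. So $\ell_{2R}(b)\lesssim D_R(b)$.

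For $R=\lfloor r/(10d)\rfloor$ the cubes $Q_R(b)$ and $Q_R(b')$ are disjoint, whence $|\nabla w_b(b')|\le\ell_R(b')R^{-d}D_R(b)$. Likewise $|\nabla G(b,x)|\le\ell_R(b)E_R(G(\cdot,x);b)\lesssim\ell_R(b)r^{1-d}$ by \eqref{annulus}. The case $r<40d$ follows from \eqref{annulus} and $\|\nabla w_b\|\le\lambda^{-1}$.\qed

\medskip
\noindent{\sc Proof of Lemma \ref{Lstat}}. We may assume $R\ge9$. Let $s=\lfloor R/9\rfloor$. For fixed $a$, consider the finite-dimensional Hilbert space $\mathcal H$ of $a$-harmonic functions on $Q_{8s}$ that vanish at the origin, with norm $E_{8s}$. Let $\mathbf u$ be a standard Gaussian vector in $\mathcal H$, with expectation $\mathbf E$. Every linear functional $F$ on $\mathcal H$ satisfies $\mathbf E|F(\mathbf u)|^q=c(q)\|F\|^q$. By the second estimate in \eqref{Cacc}, evaluation at a point of $Q_{4s}$ has norm $\lesssim s$. The first estimate in \eqref{Cacc} then gives
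\begin{equation}\label{gauss}
\mathbf E\,E_{2s}(\mathbf u)^q\le C(d,\lambda,q).
\end{equation}
For $b\in Q_s$ we have $Q_{8s}\subset Q_R(b)$, so $\ell_R(b)$ is at most $C(d)$ times the norm of $u\mapsto\nabla u(b)$ on $\mathcal H$. By Proposition \ref{P2} and \eqref{gauss},
\[
s^{-d}\sum_{b\in Q_s}\ell_R(b)^q\le C\,\mathbf E\,s^{-d}\sum_{b\in Q_s}|\nabla\mathbf u(b)|^q\le C(d,\lambda,q)
\]
for every $a$. By stationarity, $\langle\ell_R(b)^q\rangle$ depends only on the direction of $b$, and the first claim follows. The second is trivial for $R<2s$, and otherwise follows from $L(s,R)^2\lesssim s^{-d}\sum_{b\in Q_s}\ell_{R-s}(b)^2$.\qed

\subsection{Proof of Lemma \ref{Llip}}

Constants may depend on $\rho$ in this proof. For the first claim we may assume that $R=s_n$ with $n\ge1$, where $s_k=2^ks$. Fix $q=q(\lambda)\in(2,q_*)$ and define $\eta>0$ by $3\eta=\frac d4(\frac12-\frac1q)$.

\medskip
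{\bf Step 1}. Comparison with a good field. Let $\mathcal G$ be the closed set of $a'\in\Omega$ such that
\[
L(a';s_j,s_k)\le C_12^{\eta k}\quad\text{and}\quad L(a';s_j,s_{n-1})\le C_12^{\eta j}\qquad\text{for }0\le j\le k\le n-1.
\]
By Lemma \ref{Lstat} and Chebyshev's inequality, $\P(\mathcal G)\ge\frac12$ for a suitable $C_1(d,\lambda)$. Apply Lemma \ref{Lconc} on $Q_R$ with $\omega(e)=\min\{1,(s/|e|_\infty)^{3d/4}\}$, for which $\|\omega\|^2\lesssim s^d$. Outside an event of probability at most $2\exp(-s^d)$, we have $F(a)\lesssim s^d$. Since $\omega\ge2^{-3dk/4}$ on $Q_{s_k}$, there is then an $a'\in\mathcal G$ with
\begin{equation}\label{sparse}
s_k^{-d}\,\#\{e\in Q_{s_k}:a(e)\ne a'(e)\}\lesssim2^{-dk/4}\qquad\text{for }0\le k\le n.
\end{equation}

{\bf Step 2}. We show that \eqref{sparse} implies $L(a;s,R)\lesssim1$. Let $u$ be $a$-harmonic in $Q_R$, and put $\mathcal E_k=E_{s_k}(u)$. For $k<n$, let $v_k$ be $a'$-harmonic in $Q_{s_k}$ with the boundary values of $u$. The energy estimate, H\"older's inequality, \eqref{sparse} and \eqref{Meyers} give
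\[
E_{s_k}(u-v_k)\lesssim s_k^{-d/2}\|(a-a')\nabla u\|_{Q_{s_k}}\lesssim2^{-3\eta k}\mathcal E_{k+1}.
\]
On $Q_{s_j}$, $j<n$, we write
\[
u=(u-v_j)+\sum_{k=j}^{n-2}(v_k-v_{k+1})+v_{n-1}.
\]
The function $v_k-v_{k+1}$ is $a'$-harmonic in $Q_{s_k}$. Since $a'\in\mathcal G$, it follows that
\[
\mathcal E_j\lesssim2^{\eta j}Y_j,\qquad\text{where }Y_j=\mathcal E_n+\sum_{k=j+1}^n2^{-2\eta k}\mathcal E_k .
\]
Thus $Y_{j-1}\le(1+C2^{-\eta j})Y_j$, and so $\mathcal E_0\lesssim Y_0\lesssim Y_{n-1}\le2\mathcal E_n$.

\medskip
{\bf Step 3}. Moments. Let $R$ be arbitrary, $b=[0,e_i]$ and $s=\min\{\lfloor p^{1/d}\rfloor,R\}$. Then $\ell_R(b)\le M(s)L(s,R)$, so we are done if $s=R$. Otherwise $s^d\ge2^{-d}p$. We have $L(s,R)\le2^{kd/2}L(2^ks,R)$ if $2^ks\le R$, and $L(s,R)\le2^{kd/2}$ if not. Hence $\P(L(s,R)>C2^{kd/2})\le2\exp(-2^{(k-1)d}p)$ for all $k\ge0$, and
\[
\langle L(s,R)^p\rangle^{\frac1p}\lesssim1+\sum_{k\ge0}2^{kd/2}\exp(-2^{(k-1)d})\lesssim1.
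\]
This proves the lemma.\qed

\subsection{Proof of Lemma \ref{Lglue}}

{\bf Step 1}. A constant annulus. Let $m=(1+\lambda)/2$. Let $a_0$ equal $a'$ on $Q_s$, $m$ on $Q_{Ts}\setminus Q_s$, and $a$ elsewhere. Let $u_0$ and $w_0=w_b(a_0;\cdot)$ be the transplants of $u$ and $w'$ to $a_0$. By \eqref{tr2}, each of the four norms in \eqref{doubling} changes by a factor between $\lambda$ and $\lambda^{-1}$. We may assume that
\[
\Pi:=\|\nabla u_0\|_{Q_{Ts}}\|\nabla w_0\|_{Q_s^c}>0.
\]
Let $\hat u$ and $\hat w$ be multiples of $u_0$ and $w_0$ with $\|\nabla\hat u\|_{Q_{Ts}}=\|\nabla\hat w\|_{Q_s^c}=s^{d/2}$. By \eqref{hole} there is $c_0=c_0(d,\lambda)>0$ with
\begin{equation}\label{mass}
\|\nabla\hat u\|^2_{Q_{Ts}\setminus Q_s}\ge c_0s^d,\qquad\|\nabla\hat w\|^2_{Q_{2s}\setminus Q_s}\ge c_0s^d.
\end{equation}
We fix a dyadic $T\ge4$ with $T>2/c_0$. For a fixed $q\in(2,q_*)$, \eqref{doubling} and \eqref{Meyers} give
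\begin{equation}\label{equi}
s^{-d}\sum_{Q_{Ts}\setminus Q_s}\big(|\nabla\hat u|^q+|\nabla\hat w|^q\big)\le C(d,\lambda,\Lambda).
\end{equation}
For $\hat w$ we have covered the annulus by cubes of radius $s/4$ whose doubles avoid $Q_{s/2}$.

\medskip
{\bf Step 2}. The two gradients overlap. Let $\mathcal A=\{1<|y|_\infty<T\}$. We claim that there is $n=n(d,\lambda,\Lambda)$ such that, if $s\ge n$, some direction $i$ and some closed dyadic cube $P\subset\mathcal A$ of side at least $1/n$ satisfy
\begin{equation}\label{overlap}
\Big|\sum_{e\in sP,\ e\parallel e_i}\nabla u_0(e)\nabla w_0(e)\Big|\ge\frac\Pi n .
\end{equation}
Otherwise, take a counterexample for each $n$. On the annulus, $\hat u$ and $\hat w$ are harmonic for the lattice Laplacian. By interior estimates, along a subsequence their rescaled gradients converge locally uniformly in $\mathcal A$ to the gradients of harmonic functions $U$ and $W$. By \eqref{equi} no energy is lost at $\partial\mathcal A$. So \eqref{mass} and the normalization give
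\[
\nabla U\not\equiv0,\qquad\int_{Q_2\setminus Q_1}|\nabla W|^2\ge c_0,\qquad\int_{\mathcal A}|\nabla W|^2\le1.
\]
Moreover $\int_P\partial_iU\partial_iW=0$ for all $i$ and $P$, that is, $\partial_iU\,\partial_iW\equiv0$ for each $i$. Choose $i$ with $\partial_iU\not\equiv0$. Both factors are analytic and $\mathcal A$ is connected, so $\partial_iW\equiv0$. Then $\nabla W$ is constant along every segment in $\mathcal A$ parallel to $e_i$. Slide the two halves $\{1<|y|_\infty<2,\ \pm y_i>0\}$ by $\pm2je_i$, for $0\le j<T/2$. They stay in $\mathcal A$, and the translates are disjoint. Hence $\int_{\mathcal A}|\nabla W|^2\ge c_0T/2>1$, a contradiction.

\medskip
{\bf Step 3}. Conclusion. Let $t=\min\{\lambda/(2n),(1-\lambda)/6\}$. The list consists of the constant $m$ and, for each of the boundedly many pairs $(i,P)$ allowed in Step 2, the field obtained from $m$ by adding $t$ on the edges of $sP$ parallel to $e_i$. Make this change in $a_0$ for a pair that satisfies \eqref{overlap}, and let $u_1$ be the transplant of $u_0$. By \eqref{tr1},
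\[
|\nabla u_1(b)-\nabla u_0(b)|=t\Big|\sum_{e\in sP,\ e\parallel e_i}\nabla u_1\nabla w_0\Big|\ge t\Big(\frac1n-\frac t\lambda\Big)\Pi\ge\frac t{2n}\Pi .
\]
So one of $|\nabla u_0(b)|$ and $|\nabla u_1(b)|$ is at least $t\Pi/(4n)$.\qed

\subsection{Proof of Lemmas \ref{Lamp} and \ref{Lres}}

{\sc Proof of Lemma \ref{Lamp}}. We may take $b=[0,e_1]$. For dyadic $s$, let $D(s)$ be the supremum of $D_s(a;b)$ over $I$-valued fields.

\medskip
{\bf Step 1}. Proof of (i). The first inequality follows by taking $a$ constant and $u=x_1$, and the last one by restriction. We claim that
\begin{equation}\label{DM}
D(s)\lesssim M_I(R)\qquad\text{for all dyadic }s\le R.
\end{equation}
It suffices to treat those $s$ with $D(s)\ge D(s')$ for all dyadic $s'\le s$. We may also assume that $s$ is large, since $D(s)\le\lambda^{-1}s^{d/2}$. Choose an $I$-valued $a'$ with $D_s(a';b)\ge D(s)/2$. Because $D(s/2)\le D(s)$, the second condition in \eqref{doubling} holds with $\Lambda=C(d)$. Apply Lemma \ref{Lglue} with $a\equiv m$ and $u=x_1$. We get an $I$-valued $\tilde a$ and an entire $\tilde a$-harmonic function with $|\nabla\tilde u(b)|\gtrsim D(s)$. By \eqref{tr2} on $Q_{TR}$, we have $E_R(\tilde u)\lesssim1$ for every $R\ge s$. This proves \eqref{DM}.

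Given integers $8\le s\le R$, choose a dyadic $t$ with $2t\le s<4t$. Then Lemma \ref{Lgreen} and \eqref{DM} give $M_I(s)\lesssim M_I(2t)\lesssim D(t)\lesssim M_I(R)$. For $s<8$ we have $M_I(s)\lesssim1$.

\medskip
{\bf Step 2}. Proof of (ii). Let $s=R/T$. By \eqref{DM} and Lemma \ref{Lgreen}, $D(s/2)\lesssim M_I(2s)\lesssim D(s)$. So any $I$-valued $a'$ with $D_s(a';b)\ge D(s)/2$ satisfies the second condition in \eqref{doubling} with a constant $C(d,\lambda)$. Lemma \ref{Lglue} gives $|\nabla\tilde u(b)|\ge cD(s)E_R(u)$, and $D(s)\gtrsim M_I(2s)\gtrsim M_I(R)$.

\medskip
{\bf Step 3}. Proof of (iii). Let $a$ be $I$-valued, and let $u$ be $a$-harmonic in $Q_R$ with $E_R(u)=1$. Let $t$ maximize $E_t(u)$ among the dyadic numbers in $[s,R]$. If $t=R$, then $M_I(s)E_s(u)\lesssim M_I(R)$ by (i). Otherwise $E_{2t}(u)\le E_t(u)$, and we apply (ii) on the scale $t$. Since $E_R(\tilde u)\le\lambda^{-1}$ by \eqref{tr2}, we get
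$M_I(R)\gtrsim|\nabla\tilde u(b)|\gtrsim M_I(t)E_t(u)\gtrsim M_I(s)E_s(u)$.\qed

\medskip
\noindent{\sc Proof of Lemma \ref{Lres}}. Suppose that a field is changed by an amount $\tau$ on one edge $e$. Using the identity in \eqref{tr1} at $e$ and then at $b$, we find
\[
\nabla\tilde u(b)=\nabla u(b)-\frac\tau{1+\tau\nabla w_e(e)}\nabla u(e)\nabla w_b(e).
\]
The denominator is positive, because $0\le\nabla w_e(e)\le1/a(e)$ and $\tau>-a(e)$. So $\nabla\tilde u(b)$ is monotone in each coefficient when the others are fixed.

Start from the given $I$-valued choice, for which we may assume $\nabla\tilde u(b)\ge t$, and replace its values by the random ones, one edge at a time. At each step, given the past, all values in at least one of the intervals $[\lambda,\min I]$ and $[\max I,1]$ preserve this inequality. So it is preserved with conditional probability at least $\kappa$.\qed

\subsection{Proof of Lemma \ref{Lnd}}

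We argue along an arbitrary sequence with $R\to\infty$ and $r/R\to\infty$, and pass to subsequences freely. By stationarity we place $x$, respectively $b'$, at the origin.

\medskip
{\bf Step 1}. The claims hold with $R$ replaced by some $R'\to\infty$ with $R'=o(r)$. Indeed, first let $R'=\lfloor\theta r\rfloor$ with a small fixed $\theta>0$. The fields $r^d\nabla w^{R'}_{b',j}(r\,\cdot)$ are bounded in $L^2(\R^d)$. By \eqref{annulus}, the fields $r^{d-1}\nabla G(r\,\cdot,0)$ are bounded in $L^2$ on annuli, are equi-integrable near the origin, and decay at infinity. Both functions are $a$-harmonic away from a set that becomes a null set after rescaling. So (H2) and (H4) identify the limits of the fluxes, and the weak limits solve the corresponding equations for $-\bar a\Delta$ on $\R^d$. The averages in the lemma are thus almost surely asymptotic to averages of $\partial_i\Phi$ and $-\partial_i\partial_j\Phi$ over distances $O(\theta)$. Now let $\theta\to0$ slowly.

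\medskip
{\bf Step 2}. Let $s=\lfloor r/(100d)\rfloor$ and $F_z(u)=\partial_i^Ru(z)-\partial_i^{R'}u(z)$. Let $\epsilon(a)$ be the maximum of $s^{-d}\sum_{z\in Q_s}F_z(u)^2$ over the $a$-harmonic $u$ in $Q_{2s}$ with $E_{2s}(u)\le1$. We claim that $\langle\epsilon\rangle\to0$.

Since $\epsilon\lesssim1$, almost sure convergence along a subsequence suffices. By stationarity and the mean ergodic theorem, we may assume that almost surely $s^{-d}\sum_{z\in Q_s}|\partial_i^R\psi_k(z)-\delta_{ik}|^2\to0$ for all $k$, and likewise for $R'$. Fix such an $a$ for which (H4) also holds. Take maximizers $u_s\rightharpoonup U$; the limit is harmonic. Partition $Q_1$ into small cubes $P$, and let $\xi$ be the value of $\nabla U$ at the center of $P$. Applying (H2) to $u_s-\sum_k\xi_k\psi_k$, and then Jensen's inequality, we get
\[
\limsup\,s^{-d}\sum_{z\in sP}|\partial_i^Ru_s(z)-\xi_i|^2\lesssim\int_{2P}|\nabla U-\xi|^2,
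\]
where $2P$ is the concentric double of $P$. The same holds for $R'$. Summing over $P$ and refining the partition proves the claim.

\medskip
{\bf Step 3}. From spatial averages to one point. Let $X(z)$ be the norm of $F_z$ on the $a$-harmonic functions in $Q_{9s}(z)$, normed by $E_{9s}(\cdot;z)$. This is a stationary field. With the Gaussian vector of \eqref{gauss},
\[
s^{-d}\sum_{z\in Q_s}X(z)^2\lesssim\mathbf E\,s^{-d}\sum_{z\in Q_s}F_z(\mathbf u)^2\lesssim\epsilon .
\]
Hence $\langle X(z)^2\rangle\to0$. Let $z$ be the center of $Q_R(b)$. Replacing $R'$ by $R$ in the average around $b$ changes it by at most $X(z)E_{9s}(u;b)$, where $u$ is $G(\cdot,x)$ or $w^{R'}_{b',j}$. In the first case $E_{9s}(u;b)\lesssim r^{1-d}$ by \eqref{annulus}. In the second, each $w_e$ in the mean has $E_{9s}(w_e;b)\lesssim r^{-d}\ell_s(e)$ by Lemma \ref{Lgreen}, so $\langle E_{9s}(u;b)^2\rangle^{1/2}\lesssim r^{-d}$ by Lemma \ref{Lstat}. In both cases the change is negligible. By the symmetry of $\nabla\nabla G$, the same argument then replaces $R'$ by $R$ in the average around $b'$.\qed

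\subsection{Proof of Proposition \ref{P1}}

{\bf Step 1}. By \eqref{Cacc}, the estimate \eqref{DG} is equivalent to $M(s,R)\le C(R/s)^{1-\alpha}$ for all $s\le R$. Taking $s=1$ gives $M(R)\le R^{\gamma+o(1)}$. By H\"older's inequality and Proposition \ref{P2}, $M(s,R)\le C(R/s)^{d/q}$ for $2\le q<q_*$. This gives the upper bound in \eqref{gammabounds}.

For the lower bound, let the scalar coefficient take the values $1$ and $\lambda$ alternately on the four quadrants of the $(y_1,y_2)$-plane. It admits a non-zero solution that is homogeneous of degree $\frac4\pi\arctan\sqrt\lambda$ \cite{PS}. By Lemma \ref{LH} and (H2), a bound $M(s,R)\le C(R/s)^{1-\alpha}$ passes to this solution, so $\alpha$ cannot exceed its degree. In particular $\gamma>0$.

\medskip
{\bf Step 2}. Growth on some scales implies growth on all large scales. Let $0<\beta<\beta'<\gamma$, and let $S$ be large and dyadic; implicit constants do not depend on $S$. There are arbitrarily large dyadic $s$ with $M(s,Ss)>S^{\beta'}$. Otherwise, the inequality $M(s,R)\le M(s,t)M(t,R)$ would give $M(s,R)\le C(R/s)^{\beta'}$ for all $s\le R$, contradicting $\beta'<\gamma$.

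By (H1) and (H2) we obtain an $H$-limit $A$ on $(-S,S)^d$ and an $A$-harmonic $U$ with
\[
S^{-d}\int_{Q_S}|\nabla U|^2\lesssim1,\qquad\int_{Q_2}|\nabla U|^2\gtrsim S^{2\beta'}.
\]
By Lemma \ref{LH} and (H2), for \emph{every} large dyadic $s$ there are a field $a$ and an $a$-harmonic $u$ in $Q_{Ss/2}$ with $E_{Ss/2}(u)\lesssim1$ and $E_{4s}(u)\gtrsim S^{\beta'}$. Truncate $a$ on $Q_{Ss/2}$ to $I=[\lambda+S^{-d},1-S^{-d}]$. By \eqref{tr1}, transplanting changes both quantities by $\lesssim S^{-d/2}$. Hence $M_I(t,St/8)\gtrsim S^{\beta'}$ for all large dyadic $t$.

\medskip
{\bf Step 3}. By Lemma \ref{Lamp}\,(iii), $M_I(St/8)\ge c(d,\lambda)S^{\beta'}M_I(t)$ for these $t$. Fix $S$ so large that $c(d,\lambda)S^{\beta'}\ge(S/8)^\beta$. Iteration and Lemma \ref{Lamp}\,(i) give $M(R)\ge M_I(R)\ge cR^\beta$ for all $R$.\qed

\subsection{Proof of Theorem \ref{T1}}\label{ss:T1}

{\bf Step 1}. Part (i) follows from Lemma \ref{Lgreen}, the Cauchy--Schwarz inequality, and Lemma \ref{Llip} with exponents $2p$ and $p$. Here we use that, by Lemma \ref{Lamp}\,(i), $M\gtrsim1$ and $M$ takes comparable values at comparable arguments.

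\medskip
{\bf Step 2}. Let the coefficients be i.i.d., with a law that charges both $[\lambda,\min I]$ and $[\max I,1]$. Constants may now depend on the law and on $I$. We claim that there is a dyadic $R_0$ such that, for dyadic $R\ge R_0$ and $r\ge R_0R$,
\begin{align}
\P\big(|\nabla\nabla G(b,b')|\ge cM_I(R)^2r^{-d}\big)&\ge\exp(-CR^d),\label{low2}\\
\P\big(|\nabla G(b,x)|\ge cM_I(R)r^{1-d}\big)&\ge\exp(-CR^d).\label{low1}
\end{align}
We start with \eqref{low1}. Let $u=G(\cdot,x)$. Since $\nabla\Phi$ does not vanish on the unit sphere, Lemma \ref{Lnd} gives $E_R(u;b)\ge cr^{1-d}$ with probability at least $\frac34$. By part (i) with $p=2$, also $E_{2R}(u;b)\le Cr^{1-d}$ with probability at least $\frac34$. On the intersection of these events, Lemma \ref{Lamp}\,(ii) provides an $I$-valued modification on $Q_R(b)$ with $|\nabla\tilde u(b)|\ge cM_I(R)r^{1-d}$. Now resample the coefficients in $Q_R(b)$ independently. This preserves the law of the field, and Lemma \ref{Lres} yields \eqref{low1}.

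\medskip
{\bf Step 3}. Proof of \eqref{low2}. Choose $i,j$ with $|\partial_i\partial_j\Phi((b-b')/r)|\ge c$. Put
\[
u=w^R_{b',j},\qquad Y^2=R^{-2d}\sum_{e\in Q_{2R}(b)}\sum_{e'\in Q_{2R}(b')}|\nabla\nabla G(e,e')|^2 .
\]
By Lemma \ref{Lnd} and part (i), with probability at least $\frac12$ we have $E_R(u;b)\ge cr^{-d}$ and $Y\le Cr^{-d}$. Fix such an $a$. Since $E_{2R}(u;b)\lesssim Y$, Lemma \ref{Lamp}\,(ii) gives a field $a_1$, modified on $Q_R(b)$, for which $|\nabla\tilde u(b)|\ge cM_I(R)r^{-d}$.

Let $w=w_b(a_1;\cdot)$. By symmetry $\nabla\tilde u(b)=\partial_j^Rw(b')$, so $E_R(w;b')\ge cM_I(R)r^{-d}$. On the other hand, for $e'\in Q_{2R}(b')$, the definition of $M_I$ and \eqref{tr2} give
\[
|\nabla w(e')|=|\nabla w_{e'}(a_1;b)|\le\lambda^{-1}M_I(R)\,E_R\big(w_{e'}(a;\cdot);b\big).
\]
Thus $E_{2R}(w;b')\lesssim M_I(R)Y\le CM_I(R)r^{-d}$. We may therefore apply Lemma \ref{Lamp}\,(ii) again, to $w$ at $b'$. It gives a field $a_2$, which is $I$-valued on $V=Q_R(b)\cup Q_R(b')$ and equal to $a$ elsewhere, with $|\nabla\nabla G(a_2;b,b')|\ge cM_I(R)^2r^{-d}$. Resampling on $V$ and Lemma \ref{Lres} yield \eqref{low2}.

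\medskip
{\bf Step 4}. Under the assumption of part (ii) we may take $I=[\lambda,1]$. For $r\ge R_0^2$, let $R$ be the largest dyadic number not exceeding $\min\{R_0p^{1/d},r/R_0\}$. Then $R$ is comparable to $\min\{p^{1/d},r\}$, and $\exp(-CR^d/p)\ge c$. So \eqref{low2} and \eqref{low1} imply the reverse of \eqref{T1a} and \eqref{T1b}.\qed

\subsection{Proof of Theorem \ref{T2}}\label{ss:T2}

Part (i) follows from Lemma \ref{Lgreen}, the Cauchy--Schwarz inequality, and Lemma \ref{Lstat} with $q=2p$. For part (ii), it suffices by Jensen's inequality to treat $p=p_*$. Let $q=2p=q_*$.

\medskip
{\bf Step 1}. For any ensemble, \eqref{T2b} implies \eqref{T2a}, so only the latter has to be disproved. Indeed, since $w_b=\nabla G(b,\cdot)$, Lemma \ref{Lgreen}, \eqref{hole} and \eqref{Cacc} give, for large $R$,
\[
\ell_{2R}(b)\lesssim D_R(b)\lesssim R^{d-1}\Big(R^{-d}\sum_{x\in Q_{3R}(b)\setminus Q_{R/2}(b)}|\nabla G(b,x)|^2\Big)^{\frac12}.
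\]
So \eqref{T2b} bounds $\langle\ell_R(b)^{q}\rangle$ uniformly, and Lemma \ref{Lgreen} gives \eqref{T2a}.

\medskip
{\bf Step 2}. A field with many strong dipoles. For dyadic $s$ let
\[
\Theta(s)=\sup_{a\in\Omega}s^{-d}\sum_{b\in Q_s}D_s(a;b)^q<\infty .
\]
If $u$ is $a$-harmonic in $Q_{3s}$ and $b\in Q_s$, then $|\nabla u(b)|\lesssim D_s(b)E_{3s}(u)$ by Lemma \ref{Lgreen}. If $\Theta$ were bounded, a covering argument would give \eqref{Meyers} with exponent $q_*$, contrary to Proposition \ref{P2}. Hence there is a sequence $s\to\infty$ along which $\Theta(2s)\to\infty$ and $\Theta(2s)\ge\Theta(s/4)$.

Fix such an $s$. For $b\in Q_{s/4}$ and a field $a'$, put
\[
W_b=s^{d/2}\|\nabla w_b(a';\cdot)\|_{Q_s^c},\qquad W_b'=s^{d/2}\|\nabla w_b(a';\cdot)\|_{Q_{s/2}^c}.
\]
Then $W_b\gtrsim D_{2s}(a';b)$ and $W'_b\lesssim D_{s/4}(a';b)$. Cover $Q_{2s}$ by translates of $Q_{s/4}$, and take for $a'$ a suitable translate of a near-maximizer for $\Theta(2s)$. Then, summing over $b\in Q_{s/4}$, we have $\sum W_b^q\gtrsim s^d\Theta(2s)\gtrsim\sum(W_b')^q$. For a large $\Lambda(d,\lambda)$, the set $B=\{b\in Q_{s/4}:W'_b\le\Lambda W_b\}$ therefore satisfies
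\begin{equation}\label{many}
s^{-d}\sum_{b\in B}W_b^q\gtrsim\Theta(2s).
\end{equation}

{\bf Step 3}. We plant two copies of $a'$ in the constant field $1$. Let $R=Ts$ and $z=KRe_1$. For the constant field, let $u$ be the mean of $w_e$ over the edges $e\in Q_R(z)$ parallel to $e_1$. If $K=K(d)$ is a large integer, the asymptotics of the Green function of the lattice Laplacian \cite[Chapter 4]{LL} show that $E_R(u)$ and $E_{2R}(u)$ are comparable to $s^{-d}$.

Let $b\in B$. Lemma \ref{Lglue} gives a field $a_1$ with $|\nabla\tilde u(b)|\gtrsim W_bs^{-d}$. For $w=w_b(a_1;\cdot)$, symmetry gives $E_R(w;z)\gtrsim W_bs^{-d}$. Since $a_1=a'$ on $Q_s$, \eqref{tr2} gives $E_{2R}(w;z)\lesssim W_bs^{-d}$. So we can apply Lemma \ref{Lglue} around $z$, to the function $w$, the field $a'(\cdot-z)$ and the edge $b+z$. We obtain a field $a_2$ with
\begin{equation}\label{two}
|\nabla\nabla G(a_2;b,b+z)|\gtrsim W_b^2s^{-d}.
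\end{equation}
As $b$ varies, $a_2$ ranges over at most $C(d,\lambda)$ fields. After shrinking $B$, we may assume that $a_2$ does not depend on $b$ and that \eqref{many} still holds.

\medskip
{\bf Step 4}. Periodization. Let $K'\ge2K+2$ be an integer, and let $a_3$ have period $3K'R$ and agree with $a_2$ on $Q_{K'R}$. By \eqref{tr1}, \eqref{tr2} and \eqref{decay}, passing from $a_2$ to $a_3$ changes $\nabla\nabla G(b,b+z)$ by at most
\[
\lambda^{-1}\|\nabla w_b(a_2;\cdot)\|_{Q_{K'R}^c}\|\nabla w_{b+z}(a_2;\cdot)\|_{Q_{K'R}^c}\lesssim(K')^{-2\alpha_0}W_b^2s^{-d}.
\]
So \eqref{two} holds for $a_3$ if $K'=K'(d,\lambda)$ is large. Let $\P_s$ be the law of a uniformly distributed translate of $a_3$; it is stationary. For an ensemble $\P$ put
\[
\mathcal N(\P)=\sup_{b,b'}r^{dp}\langle|\nabla\nabla G(b,b')|^p\rangle .
\]
By \eqref{many} and \eqref{two}, $\mathcal N(\P_s)\gtrsim s^{-d}\sum_{b\in B}W_b^{2p}\gtrsim\Theta(2s)\to\infty$.

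\medskip
{\bf Step 5}. Ergodicity. The stationary ensembles form a compact metrizable convex set in the weak topology. The ergodic ones are its extreme points and form a dense $G_\delta$ subset \cite[Chapter 14]{Ge}. By \eqref{tr1} and dominated convergence, $\nabla\nabla G(a;b,b')$ is continuous in $a$. So each set $\{\mathcal N>n\}$ is open. It is also dense, because $\mathcal N((1-\epsilon)\P+\epsilon\P_s)\ge\epsilon\,\mathcal N(\P_s)$. By Baire's theorem, some ergodic ensemble has $\mathcal N=\infty$.\qed

\subsection{Proof of Corollaries \ref{C1} and \ref{C2}}\label{ss:C}

Let $X$ be $r^{d-1}|\nabla G(b,x)|$ or $(r^d|\nabla\nabla G(b,b')|)^{1/2}$, and let $0<\beta<\gamma<\beta'$. By Theorem \ref{T1}\,(i) and Proposition \ref{P1}, $\langle X^p\rangle^{1/p}\le Cp^{\beta'/d}$. Markov's inequality with $p=ct^{d/\beta'}$ gives $\P(X>t)\le\exp(-ct^{d/\beta'})$ for large $t$. Conversely, take $I\subset(\lambda,1)$ from Proposition \ref{P1}. The law charges both $[\lambda,\min I]$ and $[\max I,1]$. So \eqref{low2} and \eqref{low1}, with $R$ of order $t^{1/\beta}$ and $r$ large, give $\P(X>t)\ge\exp(-Ct^{d/\beta})$. This proves Corollary \ref{C1}.

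For Corollary \ref{C2} it suffices, by the same reasoning and Step 4 of Subsection \ref{ss:T1}, to show that
\[
\langle|\nabla\psi_i(b)|^p\rangle^{\frac1p}\le CM(p^{1/d}),\qquad\P\big(|\nabla\psi_i(b)|\ge cM_I(R)\big)\ge\exp(-CR^d)
\]
for all $p\ge1$ and all large dyadic $R$. By the ergodic theorem, $E_R(\psi_i;b)$ converges almost surely to a positive constant. Hence $|\nabla\psi_i(b)|\le C\liminf_R\ell_R(b)$, and the first estimate follows from Fatou's lemma and Lemma \ref{Llip}.

The second follows from Lemmas \ref{Lamp}\,(ii) and \ref{Lres} exactly as \eqref{low1} did, once we know the following: if $\tilde a$ is obtained by resampling $a$ on a finite set $V$, then $\psi_i(\tilde a)$ is almost surely the transplant of $\psi_i(a)$. To see this, let $\phi^\tau$ be the bounded solution of $\tau\phi^\tau+\nabla^*a\nabla(x_i+\phi^\tau)=0$. Then $\nabla\phi^\tau(e)\to\nabla\phi_i(e)$ in mean square as $\tau\to0$ \cite{Ku}, and the energy estimate gives
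\[
\|\nabla\phi^\tau(\tilde a)-\nabla\phi^\tau(a)\|\le\lambda^{-1}\|\nabla(x_i+\phi^\tau(a))\|_V .
\]
Fatou's lemma, along an almost surely convergent subsequence, shows that $\nabla\psi_i(\tilde a)-\nabla\psi_i(a)\in\ell^2$, as required.\qed

\subsection{Proof of Lemma \ref{Lconc}}

The function $F$ is bounded and lower semicontinuous. It depends only on $a|_V$, and $\osc_{a(e)}F\le\omega(e)\le1$. For $|t|\le1$, the variable $\zeta=\exp(tF/2)$ therefore satisfies $\osc_{a(e)}\zeta\le|t|\omega(e)\zeta$. Let $K(t)=t^{-1}\log\langle\exp(tF)\rangle$, which extends smoothly to $t=0$. By \eqref{LSI},
\[
K'(t)=\frac1{t^2\langle\zeta^2\rangle}\Big\langle\zeta^2\log\frac{\zeta^2}{\langle\zeta^2\rangle}\Big\rangle\le\frac{\|\omega\|_V^2}{2\rho}.
\]
Integration over $[-1,1]$ gives $\langle\exp F\rangle\langle\exp(-F)\rangle\le\exp(\|\omega\|_V^2/\rho)$. Since $F=0$ on $\mathcal G$, the second factor is at least $\frac12$.\qed

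\begin{thebibliography}{99}

\bibitem{Aetal} A.\ Agazzi, K.\ Astala, R.\ Ba\~nuelos et al., Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform, Preprint {\tt arXiv:2609.28311} (2026)

\bibitem{AK} S.\ Armstrong, T.\ Kuusi, Elliptic homogenization from qualitative to quantitative, {\tt arXiv:2210.06488} (2022)

\bibitem{AKM} S.\ Armstrong, T.\ Kuusi, J.-C.\ Mourrat, Quantitative stochastic homogenization and large-scale regularity, {\it Grundlehren Math.\ Wiss.} {\bf 352}, Springer (2019)

\bibitem{AM} S.\ Armstrong, J.-C.\ Mourrat, Lipschitz regularity for elliptic equations with random coefficients, {\it Arch.\ Ration.\ Mech.\ Anal.} {\bf 219}, 255--348 (2016)

\bibitem{AS} S.\ Armstrong, C.\ Smart, Quantitative stochastic homogenization of convex integral functionals, {\it Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.} {\bf 49}, 423--481 (2016)

\bibitem{AFS} K.\ Astala, D.\ Faraco, L.\ Sz\'ekelyhidi Jr., Convex integration and the $L^p$ theory of elliptic equations, {\it Ann.\ Sc.\ Norm.\ Super.\ Pisa Cl.\ Sci.\ (5)} {\bf 7}, 1--50 (2008)

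\bibitem{AIS} K.\ Astala, T.\ Iwaniec, E.\ Saksman, Beltrami operators in the plane, {\it Duke Math.\ J.} {\bf 107}, 27--56 (2001)

\bibitem{BM} A.\ Baernstein II, S.\ Montgomery-Smith, Some conjectures about integral means of $\partial f$ and $\bar\partial f$, in {\it Complex analysis and differential equations (Uppsala, 1997)}, 92--109 (1999)

\bibitem{BG} P.\ Bella, A.\ Giunti, Green's function for elliptic systems: moment bounds, {\it Netw.\ Heterog.\ Media} {\bf 13}, 155--176 (2018)

\bibitem{Bu} D.\ L.\ Burkholder, A proof of Pe\l czy\'nski's conjecture for the Haar system, {\it Studia Math.} {\bf 91}, 79--83 (1988)

\bibitem{CGO} J.\ Conlon, A.\ Giunti, F.\ Otto, Green's function for elliptic systems: existence and Delmotte--Deuschel bounds, {\it Calc.\ Var.\ Partial Differential Equations} {\bf 56}, 163 (2017)

\bibitem{De} T.\ Delmotte, In\'egalit\'e de Harnack elliptique sur les graphes, {\it Colloq.\ Math.} {\bf 72}, 19--37 (1997)

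\bibitem{DD} T.\ Delmotte, J.-D.\ Deuschel, On estimating the derivatives of symmetric diffusions in stationary random environment, with applications to $\nabla\phi$ interface model, {\it Probab.\ Theory Relat.\ Fields} {\bf 133}, 358--390 (2005)

\bibitem{Do} J.\ R.\ Dorronsoro, A characterization of potential spaces, {\it Proc.\ Amer.\ Math.\ Soc.} {\bf 95}, 21--31 (1985)

\bibitem{Ge} H.-O.\ Georgii, Gibbs measures and phase transitions, 2nd ed., de Gruyter (2011)

\bibitem{GM} A.\ Gloria, D.\ Marahrens, Annealed estimates on the Green functions and uncertainty quantification, {\it Ann.\ Inst.\ H.\ Poincar\'e Anal.\ Non Lin\'eaire} {\bf 33}, 1153--1197 (2016)

\bibitem{GNO} A.\ Gloria, S.\ Neukamm, F.\ Otto, A regularity theory for random elliptic operators, {\it Milan J.\ Math.} {\bf 88}, 99--170 (2020)

\bibitem{GO1} A.\ Gloria, F.\ Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, {\it Ann.\ Probab.} {\bf 39}, 779--856 (2011)

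\bibitem{GO2} A.\ Gloria, F.\ Otto, Quantitative results on the corrector equation in stochastic homogenization, {\it J.\ Eur.\ Math.\ Soc.} {\bf 19}, 3489--3548 (2017)

\bibitem{Ko} S.\ M.\ Kozlov, Averaging of difference schemes, {\it Math.\ USSR Sb.} {\bf 57}, 351--369 (1987)

\bibitem{Ku} R.\ K\"unnemann, The diffusion limit for reversible jump processes on $\Z^d$ with ergodic random bond conductivities, {\it Commun.\ Math.\ Phys.} {\bf 90}, 27--68 (1983)

\bibitem{LL} G.\ F.\ Lawler, V.\ Limic, Random walk: a modern introduction, Cambridge University Press (2010)

\bibitem{Le} M.\ Ledoux, The concentration of measure phenomenon, {\it Math.\ Surveys Monogr.} {\bf 89}, AMS (2001)

\bibitem{MO} D.\ Marahrens, F.\ Otto, Annealed estimates on the Green function, {\it Probab.\ Theory Relat.\ Fields} {\bf 163}, 527--573 (2015), {\tt arXiv:1304.4408}

\bibitem{OSS} Y.\ Ouyang, D.\ Spector, C.\ B.\ Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform, Preprint (2026)

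\bibitem{PR} A.\ Piatnitski, E.\ Remy, Homogenization of elliptic difference operators, {\it SIAM J.\ Math.\ Anal.} {\bf 33}, 53--83 (2001)

\bibitem{PS} L.\ C.\ Piccinini, S.\ Spagnolo, On the H\"older continuity of solutions of second order elliptic equations in two variables, {\it Ann.\ Scuola Norm.\ Sup.\ Pisa} {\bf 26}, 391--402 (1972)

\bibitem{Ra} U.\ Raitums, On the local representation of $G$-closure, {\it Arch.\ Ration.\ Mech.\ Anal.} {\bf 158}, 213--234 (2001)

\end{thebibliography}
\end{document}
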